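\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tel}{Tel}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\plocal}{\mathbb{Z}_{(p)}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}

\begin{document}

\title{Fitting's lemma and strongly indecomposable H-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franeti\v{c} and Pave\v{s}i\'{c} proved that the self-maps of an indecomposable finite $p$-local H-space form a local loop near-ring. We give a short, direct proof, based on the fact that some iterate of any self-map agrees with an idempotent, modulo $p$, on the homotopy groups in a range. This takes one choice of basis, one induction over skeleta and a pair of telescopes. No structure theory of rings or near-rings is needed, and finite and homotopy-finite spaces are treated together.
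\end{abstract}
\keywords{H-space, loop near-ring, idempotent, Fitting's lemma, strongly indecomposable space}
\subjclass[2020]{55P45, 16Y30}

\maketitle

\section*{Introduction}

By Fitting's lemma, an endomorphism of an indecomposable module of finite length is invertible or nilpotent. The endomorphism ring is therefore local, and the Krull--Schmidt theorem follows. C.~Wilkerson \cite{Wilkerson} found a similar alternative for indecomposable $p$-local H-spaces of finite type that are finite or have finitely many non-zero homotopy groups: a self-map is an equivalence, or it is nilpotent on each reduced mod $p$ cohomology group (see also the account in \cite[\S 2]{HuangWu}). The $p$-complete case was studied by J.~F.~Adams and N.~Kuhn \cite{AdamsKuhn}.

D.~Franeti\v{c} and P.~Pave\v{s}i\'{c} \cite{FP} call an H-space $X$ strongly indecomposable when the loop near-ring $[X,X]$ is local. Their main result \cite[theorem 3.2]{FP} says that for finite $p$-local H-spaces this is a consequence of indecomposability. They represent $[X,X]$ in the ring $E$ of endomorphisms of the homotopy groups up to the dimension of $X$. The ring $E$ is semiperfect and the image $A$ has finite index in it by \cite[lemma 3.2]{FraPav}. A result of Pave\v{s}i\'{c} \cite{Pav} then lifts idempotents to $A$ from its semisimple quotient by the Jacobson radical. To lift them further to $[X,X]$ they show that the higher homotopy groups are finite, and iterate a map until it splits $X$ as a product. Finally, their theory of local loop near-rings carries localness from $A$ to $[X,X]$.

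In this note we prove the theorem in the manner of Fitting, without assuming any of these results. For a suitable integer $q$, some iterate of a given self-map is idempotent in the finite ring $E/qE$. We write down an element of $qE$ that corrects it to an idempotent of $E$, realize the correction cell by cell, and obtain an idempotent self-map from the Whitehead theorem. The radical, semisimple and semiperfect rings, and the lifting theorem for subrings all disappear. We do not need to split $X$, so the finiteness of its higher homotopy groups plays no role either. The same lines prove the homotopy-finite version of the result \cite[theorem 3.3]{FP}, and Wilkerson's alternative is a by-product.

What we offer is the shorter argument; its ingredients have precedents. The plan of iterating a self-map, adjusting it and passing to a telescope goes back to Wilkerson. Lemma~\ref{lem:algebra} is an explicit case of the lifting of idempotents in exchange rings, due to W.~K.~Nicholson \cite{Nicholson}. Lemma~\ref{lem:realize} is a form of the finite index statement of \cite{FraPav}, and our use of the Hurewicz homomorphism in its proof is in the spirit of M.~Arkowitz and C.~R.~Curjel \cite{ArkowitzCurjel}. The statement and the two telescopes of lemma~\ref{lem:telescope} come from \cite[proposition 3.2]{FraPav} and \cite[proposition 3.1]{FP}.

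Definitions and the one algebraic lemma are in \S\ref{sect:algebra}. In \S\ref{sect:realization} we construct self-maps with prescribed effect on homotopy groups, and in \S\ref{sect:main} we deduce the theorem.

Throughout, $p$ is a prime. We work in the homotopy category of pointed connected CW-complexes, with a vertex as base point. H-spaces need not be homotopy associative, homotopy commutative or simply connected.

\section{Loop near-rings and idempotents}
\label{sect:algebra}

\subsection{Self-maps of an H-space}
The multiplication of an H-space $X$ defines a sum of maps into $X$, and $\pi_k(f+g)=\pi_k(f)+\pi_k(g)$. With this sum $N=\End(X):=[X,X]$ is a \emph{loop} \cite[theorem 1.3.1]{Zabrodsky}: the constant map $\0$ is neutral, and any two terms of an equation $f+g=h$ can be prescribed and determine the third. Sum and composition together make $N$ a loop near-ring, whose units are the homotopy equivalences. An \emph{$N$-subloop} is a subset $I\subseteq N$ such that $\0\in I$, $NI\subseteq I$, and $I$ contains the third term of an equation $f+g=h$ whenever it contains the other two.

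\begin{definition}[\cite{FP}]
A non-contractible H-space $X$ is \emph{indecomposable} if $N=\End(X)$ has no idempotents besides $\0$ and $\id$. It is \emph{strongly indecomposable} if $N$ is \emph{local}, that is, has exactly one maximal proper $N$-subloop.
\end{definition}

\subsection{Idempotents modulo an integer}
An endomorphism that is nearly idempotent can be corrected by choosing a basis of approximate eigenvectors.

\begin{lemma}\label{lem:algebra}
Let $M$ be a finitely generated $\plocal$-module whose torsion submodule $T$ is annihilated by the integer $q$. If $b,\gamma\in\End(M)$ satisfy $b^2-b=q\gamma$, then $b-q\delta$ is idempotent for some $\delta\in\End(M)$.
\end{lemma}

\begin{proof}
The set $bM\cup(b-1)M$ generates $M$. By Nakayama's lemma it contains elements $x_1,\ldots,x_t$ that project to a basis of the free module $M/T$, so that
\[
M=T\oplus\plocal x_1\oplus\cdots\oplus\plocal x_t .
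\]
Write $x_i=by_i$ or $x_i=(b-1)y_i$, and define $\delta$ by $\delta(T)=0$ and $\delta x_i=\gamma y_i$. Then
\[
(b-q\delta)x_i=bx_i-(b^2-b)y_i
\]
equals $x_i$ in the first case and $0$ in the second. On $T$ the map $b-q\delta$ agrees with $b$, which preserves $T$ and is idempotent there because $qT=0$.
\end{proof}

\section{Realization of endomorphisms by self-maps}
\label{sect:realization}

From now on $X$ is an H-space such that each $\pi_k(X)$ is a finitely generated $\plocal$-module. We assume that, for some fixed $d\ge1$, either
\begin{enumerate}[(a)]
\item $\dim X<d$ \ ($X$ is a \emph{finite} $p$-local H-space), or
\item $\pi_k(X)=0$ for $k>d$ \ ($X$ is a \emph{homotopy-finite} $p$-local H-space).
\end{enumerate}
The function
\[
\End(X)\to E:=\prod_{k=1}^{d}\End(\pi_k(X)),\qquad f\mapsto f_\sharp:=(\pi_1(f),\ldots,\pi_d(f))
\]
preserves sums, products and the identity. The ring $E$ is a finitely generated $\plocal$-module, so $E/qE$ is finite for every positive integer $q$.

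We use two classical facts. The first is the Whitehead theorem \cite[\S 7.6]{Spanier}, and the second concerns the Hurewicz homomorphism, denoted by $\eta$ for every space.

\begin{itemize}
\item[(W)] Let $u\colon X\to Y$ induce isomorphisms on $\pi_k$ for $k\le d$, and in case (b) let $\pi_k(Y)=0$ for $k>d$. Then composition with $u$ is a bijection $[X,X]\to[X,Y]$.
\item[(H)] For each $n\ge1$ there are a homomorphism $r_n\colon H_n(X;\ZZ)\to\pi_n(X)$ and a positive integer $s_n$ such that $r_n\eta$ is multiplication by $s_n$.
\end{itemize}

Fact (H) is the Cartan--Serre theorem with denominators cleared. That theorem says that $\eta\otimes\QQ$ is injective for connected loop spaces \cite[appendix]{MilnorMoore}, hence also for $X$, which is a retract of $\Omega\Sigma X$ \cite{James}. Moreover, $H_n(X;\ZZ)$ is a finitely generated $\plocal$-module: this holds for $K(\plocal,k)$ and $K(\ZZ/p^l,k)$, and the Serre spectral sequence carries it up the Postnikov tower of the simple space $X$. A positive multiple of a left inverse of $\eta\otimes\QQ$ is therefore induced by a homomorphism $H_n(X;\ZZ)\to\pi_n(X)$. Multiplying this homomorphism by the order of the torsion subgroup of $\pi_n(X)$ gives $r_n$.

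\begin{lemma}\label{lem:realize}
Every element of $s_1\cdots s_d\,E$ is induced by a self-map of $X$.
\end{lemma}

\begin{proof}
Fix $(\varphi_1,\ldots,\varphi_d)\in E$, put $q_0=1$ and $q_n=s_1\cdots s_n$, and let $j$ stand for the inclusion of any skeleton into $X$. For $n=0,\ldots,d$ we construct $g_n\colon X^{(n+1)}\to X$ with
\begin{equation}\label{eq:skeleta}
\pi_k(g_n)=q_n\,\varphi_k\,\pi_k(j)\qquad\text{for }1\le k\le n .
\end{equation}
Let $g_0$ be constant, and suppose that $g=g_{n-1}\colon X^{(n)}\to X$ is given. Set
\[
\psi:=q_{n-1}\,\varphi_n\, r_n\, H_n(j)-r_n\, H_n(g)\colon\ H_n(X^{(n)})\to\pi_n(X).
\]
By (H) and the naturality of $\eta$ we have $\psi\eta=q_n\varphi_n\pi_n(j)-s_n\pi_n(g)$.

Let $c\colon X^{(n)}\to S:=X^{(n)}/X^{(n-1)}$ be the collapse onto a wedge of $n$-spheres. Then $H_n(c)$ is the inclusion of the cellular $n$-cycles into the cellular $n$-chains, which splits since the $(n-1)$-boundaries form a free abelian group. So $\psi$ extends to $\tilde\psi\colon H_n(S)\to\pi_n(X)$. Define $w\colon S\to X$ on each sphere by the value of $\tilde\psi$ on its fundamental class. Then $\pi_n(w)=\tilde\psi\eta$, since the spheres generate $\pi_n(S)$. Hence
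\[
\pi_n(wc)=\psi\eta,\qquad \pi_k(wc)=0\quad\text{for }k<n .
\]

Let $h\colon X^{(n)}\to X$ be the sum, bracketed in any way, of $wc$ and $s_n$ copies of $g$. Then $\pi_k(h)=q_n\varphi_k\pi_k(j)$, for $k<n$ by induction and for $k=n$ by the formula for $\psi\eta$. In particular $h$ kills the attaching maps of the $(n+1)$-cells, because $j$ does. Thus $h$ extends to a map $g_n$ on $X^{(n+1)}$, and \eqref{eq:skeleta} holds as $\pi_k(X^{(n)})\to\pi_k(X^{(n+1)})$ is onto for $k\le n$.

In case (a) the map $g_d$ is defined on all of $X$. In case (b) it extends to $X$, since the remaining cells are attached along spheres of dimension greater than $d$. By \eqref{eq:skeleta} the resulting self-map induces $q_d\varphi_k$ on $\pi_k(X)$ for $k\le d$.
\end{proof}

\begin{lemma}\label{lem:telescope}
If $g\in\End(X)$ and $g_\sharp$ is idempotent, then $g_\sharp=e_\sharp$ for some idempotent $e\in\End(X)$.
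\end{lemma}

\begin{proof}
Solve $g+g'=\id$. Let $i\colon X\to\Tel(g)$ and $i'\colon X\to\Tel(g')$ be the inclusions of the first stages of the mapping telescopes. For $k\le d$ put $M=\pi_k(X)$ and $\varepsilon=\pi_k(g)$. The $k$-th homotopy groups of the telescopes are the direct limits of copies of $M$ along the idempotents $\varepsilon$ and $1-\varepsilon$. This identifies $\pi_k(i)$ and $\pi_k(i')$ with the two projections of $M=\varepsilon M\oplus(1-\varepsilon)M$. In case (b) the telescopes have no homotopy above degree $d$, so in both cases (W) applies to
\[
(i,i')\colon X\to\Tel(g)\times\Tel(g').
\]
Hence there is exactly one $e\in\End(X)$ with $ie=i$ and $i'e=\0$. The map $e^2$ solves the same two equations, so $e^2=e$. On $M$ the equations read $\varepsilon\pi_k(e)=\varepsilon$ and $(1-\varepsilon)\pi_k(e)=0$, and their sum is $\pi_k(e)=\varepsilon$.
\end{proof}

\section{Self-maps of indecomposable $p$-local H-spaces}
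\label{sect:main}

Write $\bar f$ for the class of $f_\sharp$ in the finite ring $E/pE$. The three lemmas combine into the following version of Fitting's lemma.

\begin{proposition}\label{prop:fitting}
Let $f\in\End(X)$.
\begin{enumerate}[(i)]
\item There are an integer $m\ge1$ and an idempotent $e\in\End(X)$ with $\bar f^{\,m}=\bar e$.
\item The map $f$ is a unit if and only if $\bar f$ is invertible.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $q$ be a positive multiple of $p\,s_1\cdots s_d$ that annihilates the torsion of $\pi_k(X)$ for all $k\le d$. As $E/qE$ is finite, some power $f_\sharp^m$ with $m\ge1$ is idempotent modulo $qE$. Lemma~\ref{lem:algebra}, applied in each degree, gives $\delta\in E$ such that $f_\sharp^m-q\delta$ is idempotent. By lemma~\ref{lem:realize} there is a self-map $h$ with $h_\sharp=-q\delta$. Lemma~\ref{lem:telescope}, applied to $f^m+h$, gives an idempotent $e$ with $e_\sharp=f_\sharp^m-q\delta$. Since $p$ divides $q$, we have $\bar e=\bar f^{\,m}$.

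(ii) If $\bar f$ is invertible, then for $k\le d$ the endomorphism $\pi_k(f)$ is onto by Nakayama's lemma, hence bijective because $\pi_k(X)$ is a noetherian module. By (W), composition with $f$ is a bijection of $\End(X)$. So $fg=\id$ for some $g$, and $fgf=f$ gives $gf=\id$. The converse is clear.
\end{proof}

\begin{theorem}[Franeti\v{c}--Pave\v{s}i\'{c}]\label{thm:main}
Let $X$ be a finite or homotopy-finite $p$-local H-space. If $X$ is indecomposable, then it is strongly indecomposable.
\end{theorem}

\begin{proof}
Let $J$ be the set of non-units of $N=\End(X)$. For $f\in J$ the idempotent in proposition~\ref{prop:fitting}(i) cannot be $\id$, by part (ii), so it is $\0$. Thus
\begin{equation}\label{eq:nil}
\bar f\text{ is nilpotent for every }f\in J .
\end{equation}

We check that $J$ is an $N$-subloop. It contains $\0$, as $X$ is not contractible. If $gf$ is a unit, then $\bar f$ is left invertible in a finite ring, hence invertible, so $f$ is a unit. This shows $NJ\subseteq J$. Suppose next that two terms $x,y$ of an equation $f+g=h$ lie in $J$, while the third is a unit $u$. Then $\bar u=\pm\bar x\pm\bar y$ for some choice of signs, so
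\[
1=\pm\overline{u^{-1}x}\pm\overline{u^{-1}y}.
\]
The last summand is nilpotent by \eqref{eq:nil}, so the other summand is invertible. By proposition~\ref{prop:fitting}(ii) this makes $x$ a unit, a contradiction.

Hence $J$ is an $N$-subloop, and it is proper because $\id\notin J$. An $N$-subloop that contains a unit $u$ contains $Nu=N$. So every proper $N$-subloop lies in $J$, and $N$ is local.
\end{proof}

\begin{remark}
Wilkerson's alternative follows as well. Let $X$ be indecomposable and let $f$ be a non-unit. As $d$ may be taken arbitrarily large, \eqref{eq:nil} shows that for each $k$ some power of $\pi_k(f)$ lies in $p\End(\pi_k(X))$. Multiplication by $p$ is then bijective on the homotopy groups of the simple space $\Tel(f)$, so $\widetilde H_k(\Tel(f);\ZZ/p)=0$ for all $k$. This group is the direct limit, along $f_*$, of copies of the finite group $\widetilde H_k(X;\ZZ/p)$. Therefore $f$ acts nilpotently on that group and on its dual.
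\end{remark}

\end{document}
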